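\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\cof}{{\rm cof}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\err}{{\rm err}}
\newcommand{\Cov}{{\rm (Cov)}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\startproof}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{How dear is lambda}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\mathfrak{u}_\lambda<\mathfrak{d}_\lambda$ at a singular cardinal $\lambda$, and even at $\aleph_\omega$, is equiconsistent with one measurable cardinal.
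We also bound the gap in ZFC by covering numbers, so that $\mathfrak{u}_\lambda^+<\mathfrak{d}_\lambda$ refutes Shelah's strong hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines what is needed in order to push the ultrafilter number of a singular cardinal below its dominating number.
We begin with the characteristics involved.

\begin{definition}
\label{defchar} Three characteristics. \newline
Fix an infinite cardinal $\lambda$.
\begin{enumerate}
\item [$(\aleph)$] A set $X$ splits $B\in[\lambda]^\lambda$ when $B\cap X$ and $B-X$ both have size $\lambda$. The reaping number $\mathfrak{r}_\lambda$ is the least size of a family in $[\lambda]^\lambda$ whose members cannot all be split by one set.
\item [$(\beth)$] A base of an ultrafilter $\mathscr{U}$ is a family $\mathcal{B}\subseteq\mathscr{U}$ such that each member of $\mathscr{U}$ includes a member of $\mathcal{B}$, and $\Ch(\mathscr{U})$ is the least size of a base. The ultrafilter number $\mathfrak{u}_\lambda$ is the least value of $\Ch(\mathscr{U})$ for a uniform ultrafilter $\mathscr{U}$ over $\lambda$.
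\item [$(\gimel)$] The dominating number $\mathfrak{d}_\lambda$ is the least size of a family $\mathcal{D}\subseteq{}^\lambda\lambda$ such that for each $g\in{}^\lambda\lambda$ there is $f\in\mathcal{D}$ with $|\{\alpha:g(\alpha)>f(\alpha)\}|<\lambda$.
\end{enumerate}
\end{definition}

One always has $\lambda<\mathfrak{r}_\lambda\leq\mathfrak{u}_\lambda\leq 2^\lambda$, $\lambda<\mathfrak{d}_\lambda\leq 2^\lambda$ and $\cf(\mathfrak{u}_\lambda)>\omega$, see \cite{dear}, and also \cite{BrSh} for the last fact.
Starting from a supercompact cardinal, Garti and Shelah \cite{dear} forced $\mathfrak{u}_\lambda\leq\kappa_0<\kappa_1\leq\mathfrak{d}_\lambda$, where $\lambda$ is singular and the regular cardinals $\kappa_0,\kappa_1$ are as far apart as desired.

Their $\lambda$ is a strong limit cardinal, and much is now known about this case.
Shelah \cite{Shd} proved that $\mathfrak{d}_\lambda=2^\lambda$ for such $\lambda$.
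Garti, Gitik and Shelah \cite{GGS} obtained the inequality at a strong limit $\aleph_\omega$, and showed that the exact consistency strength of the strong limit case is $o(\kappa)=\kappa^{++}$.
See \cite{BJ} for uncountable cofinality, and \cite{Wu} for a model where SCH fails and $\mathfrak{u}_{\aleph_\omega}$ is large.
The lower bound in \cite{GGS} is Gitik's bound for the failure of SCH, and it gives no information when $\lambda$ is not a strong limit cardinal.
Indeed, Usuba \cite{Us} applied a method of Raghavan and Shelah \cite{RS} to force $\mathfrak{u}_\lambda<2^\lambda$ at a singular cardinal from one measurable.
He also proved that a measurable is needed for the function $\kappa\mapsto\mathfrak{u}_\kappa$ to be non-monotone.
This leaves open whether $\mathfrak{u}_\lambda<\mathfrak{d}_\lambda$ itself needs any large cardinal, and how wide the gap can be under weak assumptions.

Our main result, Theorem \ref{thmmain}, says that $\mathfrak{u}_\lambda<\mathfrak{d}_\lambda$ at a singular cardinal is equiconsistent with one measurable cardinal, and that $\lambda$ can be $\aleph_\omega$.
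The essential direction is the lower bound.
We prove that if no inner model has a measurable cardinal then $\mathfrak{u}_\lambda=2^\lambda$ at \emph{every} singular $\lambda$.
Nothing is assumed about cardinal arithmetic.
In particular the theorem covers $\lambda<2^{\aleph_0}$, which is the situation in the models obtained from a measurable.
To discuss the gap we need another definition.

\begin{definition}
\label{defcov} Covering numbers.
\begin{enumerate}
\item [$(\aleph)$] For infinite cardinals $\sigma\leq\mu$, let $\cof(\mu,\sigma)$ be the cofinality of $([\mu]^{\leq\sigma},\subseteq)$.
\item [$(\beth)$] $\Cov$ is the statement that $\cof(\mu,\sigma)\leq\mu^+$ for all infinite $\sigma\leq\mu$.
\end{enumerate}
\end{definition}

Shelah's strong hypothesis, namely ${\rm pp}(\nu)=\nu^+$ for all singular $\nu$, implies $\Cov$, see \cite[\S 6]{Shs}.
Under $\Cov$ we have $\cof(\mu,\sigma)\leq\mu$ whenever $\cf(\mu)>\sigma$, since the sets to be covered are bounded in $\mu$.
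Note that $\Cov$ follows from GCH and is preserved by ccc forcing, so it puts no bound on the continuum.

In Theorem \ref{thmcover} we prove in ZFC that if $\lambda$ is singular, $\mathfrak{u}_\lambda\leq\mu$ and $\cof(\mu,\sigma)\leq\mu$ for every $\sigma<\lambda$, then $2^\lambda\leq\mu$.
Hence $\Cov$ implies $\mathfrak{d}_\lambda\leq\mathfrak{u}_\lambda^+$, and it excludes the configuration of \cite{dear} whether or not $\lambda$ is a strong limit cardinal.
This is sharp.
We find all the values of $\mathfrak{u}_{\aleph_\omega}<\mathfrak{d}_{\aleph_\omega}$ that $\Cov$ allows, and from a supercompact cardinal we get an arbitrarily large gap at $\aleph_\omega$.
Finally, $\mathfrak{r}_\lambda<\mathfrak{d}_\lambda=\mathfrak{u}_\lambda$ can be forced over $L$ at any singular cardinal, and this answers a question from \cite{dear}.

The lower bounds are proved in the next two sections.
The forcing is done in the last section, where we combine known techniques and credit them as they appear.
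In our models $\lambda$ is not a strong limit cardinal, and by \cite{GGS} this cannot be avoided if one starts from a single measurable.

For functions $f,g$ we write $g\leq f$ when $g(\xi)\leq f(\xi)$ at every point, and $f[A]$ is the image of $A$.
A fiber of a function is the preimage of a point.
A forcing notion is $\rho$-closed when chains of length less than $\rho$ have common extensions.
The reader may consult \cite{Je} for product forcing and L\'evy collapses, and \cite{Gi} for Prikry forcing.

\section{Covering}

In this section we work in ZFC, and our goal is the bound on $2^\lambda$ stated above.
The argument has three parts.
If $2^\kappa$ is too large then an ultrafilter with a small base has some degree of regularity.
Such an ultrafilter yields a small dominating family.
A small dominating family, in turn, shows that $2^\kappa$ was not large after all.

\begin{definition}
\label{defreg} Domination and regularity. \newline
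Let $\theta\leq\sigma$ be infinite cardinals, where $\theta$ is regular.
\begin{enumerate}
\item [$(\aleph)$] $\mathfrak{d}(\sigma,\theta)$ is the cofinality of $({}^\sigma\theta,\leq)$.
\item [$(\beth)$] An ultrafilter is $(\theta,\sigma)$-regular iff it has a sequence of members $(R_z:z\in\sigma)$ such that each point lies in $R_z$ for fewer than $\theta$ indices $z$.
\item [$(\gimel)$] An ultrafilter over $\lambda$ is regular iff it is $(\omega,\lambda)$-regular.
\end{enumerate}
\end{definition}

Clearly $\mathfrak{d}(\sigma,\theta)\leq 2^\sigma$, and $\mathfrak{d}(\sigma,\theta)$ is non-decreasing in $\sigma$.
Moreover,
$$
\cf(\mathfrak{d}(\sigma,\theta))>\sigma.
$$
To see this, take $\sigma$ many families, each of size less than $\mathfrak{d}(\sigma,\theta)$.
Divide $\sigma$ into $\sigma$ pieces of size $\sigma$, and choose a function which escapes the $i$th family on the $i$th piece.
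It shows that the union of the families is not cofinal.

We start with the middle part of the argument, which rests on the following diagonalization.

\begin{lemma}
\label{lemfiber} Let $\theta=\cf(\theta)\leq\sigma$. Let $\mathcal{P}$ be a family of fewer than $\mathfrak{d}(\sigma,\theta)$ functions on $\sigma^+\times\sigma$, each taking at most $\sigma$ values. \newline
Then there is $c:\sigma^+\times\sigma\rightarrow\theta$ such that every $p\in\mathcal{P}$ has a fiber on which $c$ is unbounded in $\theta$.
\end{lemma}

\startproof
We choose the rows $c(\alpha,\cdot)$ by induction on $\alpha<\sigma^+$.
At stage $\alpha$, for $p\in\mathcal{P}$ and $\xi<\sigma$, let
$$
h_{p,\alpha}(\xi)=\sup\{c(\beta,\zeta):\beta<\alpha,\ \zeta<\sigma,\ p(\beta,\zeta)=p(\alpha,\xi)\}\leq\theta.
$$
Since $|\mathcal{P}|<\mathfrak{d}(\sigma,\theta)$, we can choose the row so that $c(\alpha,\cdot)\nleq h_{p,\alpha}$ for every $p$ with $h_{p,\alpha}\in{}^\sigma\theta$.

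Suppose that $c$ is bounded on each fiber of some $p\in\mathcal{P}$.
Then $h_{p,\alpha}\in{}^\sigma\theta$ for every $\alpha$, so there is $\xi_\alpha$ with $c(\alpha,\xi_\alpha)>h_{p,\alpha}(\xi_\alpha)$.
For $\sigma^+$ many $\alpha$ the value $p(\alpha,\xi_\alpha)$ is the same.
Along these $\alpha$ the ordinals $c(\alpha,\xi_\alpha)<\theta$ are strictly increasing, which is impossible as $\theta\leq\sigma$.
\qedref{lemfiber}

The set $X$ in the next proof is modeled on Ketonen's proof \cite{Ke} that an ultrafilter over $\omega$ with fewer than $\mathfrak{d}$ generators is a P-point.

\begin{theorem}
\label{thmdom} Regularity yields domination. \newline
Assume that:
\begin{enumerate}
\item [$(\aleph)$] $\theta=\cf(\theta)\leq\sigma$, and either $\theta=\omega$ or $\sigma=\theta^{++}$.
\item [$(\beth)$] $\mathscr{U}$ is a $(\theta,\sigma^+)$-regular ultrafilter.
\end{enumerate}
Then $\mathfrak{d}(\sigma,\theta)\leq\Ch(\mathscr{U})$.
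\end{theorem}

\startproof
By $(\aleph)$ there is a cofinal family $\mathcal{S}\subseteq[\sigma]^{<\theta}$ of size $\sigma$.
This is clear if $\theta=\omega$.
For $\sigma=\theta^{+n}$ it follows by induction on $n$, because every member of $[\sigma]^{<\theta}$ is bounded in $\sigma$.

Let $(R_z:z\in\sigma^+\times\sigma)$ witness $(\beth)$.
For each point $t$ of the underlying set put $w_t=\{z:t\in R_z\}$.
Choose $s_t\in\mathcal{S}$ which contains the second coordinate of every member of $w_t$.

Suppose that $\mathcal{B}$ is a base of $\mathscr{U}$ and $|\mathcal{B}|<\mathfrak{d}(\sigma,\theta)$.
For $B\in\mathcal{B}$ and $z\in\sigma^+\times\sigma$ pick $t(B,z)\in B\cap R_z$, and let $p_B(z)=s_{t(B,z)}$.
Let $c$ be given by Lemma \ref{lemfiber} for $\{p_B:B\in\mathcal{B}\}$, and define $\varphi(t)=\sup c[w_t]<\theta$.
Next, define $f_B\in{}^\sigma\theta$ by $f_B(\xi)=\varphi(t(B,(0,\xi)))$.
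Choose $g\in{}^\sigma\theta$ so that $g\nleq f_B$ for all $B\in\mathcal{B}$, and set
$$
X=\{t:\varphi(t)\leq\sup g[s_t]\}.
$$
If $g(\xi)>f_B(\xi)$ and $t=t(B,(0,\xi))$ then $\xi\in s_t$, so $t\in B\cap X$.
Thus $X$ meets every member of $\mathcal{B}$.
It follows that $X\in\mathscr{U}$, and hence $B\subseteq X$ for some $B\in\mathcal{B}$.
For this $B$ and every $z$ we get
$$
c(z)\leq\varphi(t(B,z))\leq\sup g[p_B(z)]<\theta.
$$
So $c$ is bounded on every fiber of $p_B$, contrary to its choice.
\qedref{thmdom}

For the other two parts we give each $Y\subseteq{}^\kappa 2$ the topology whose basic open sets are $\{y\in Y:s\subseteq y\}$ for $s\in{}^{<\kappa}2$.
Call $Y$ \emph{thin} if the set $\{y\rest\xi:y\in Y,\xi<\kappa\}$ has size at most $\kappa$.
A thin set has at most $\kappa$ basic open sets.

\begin{lemma}
\label{lemthin} Let $\mu$ be infinite, let $\kappa$ be the first cardinal with $2^\kappa>\mu$, and assume that $\cof(\mu,\cf(\kappa))\leq\mu$. \newline
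Then $\kappa$ is regular, and there is a thin $Y\subseteq{}^\kappa 2$ with $|Y|>\mu$.
\end{lemma}

\startproof
Let $E$ be a cofinal subset of $\kappa$ of size $\cf(\kappa)$, where $E=\kappa$ if $\kappa$ is regular.
Each $y\in{}^\kappa 2$ is determined by $b_y=\{y\rest\xi:\xi\in E\}$.
Since $\kappa\leq\mu$ and $\kappa$ is minimal, $|{}^{<\kappa}2|\leq\mu$.
So there are $\mu$ sets of size $\cf(\kappa)$ such that each $b_y$ is included in one of them.
One of these sets includes $b_y$ for more than $\mu$ many $y$.
Therefore $2^{\cf(\kappa)}>\mu$, so $\kappa$ is regular, and these $y$ form a thin set.
\qedref{lemthin}

We shall list many members of $Y$, each of which is hard to guess from its predecessors, and then try to guess them anyway.
Suppose that $Y\subseteq{}^\kappa 2$ and that $\sigma,\eta,\mu$ are infinite cardinals with
$$
\sigma<\eta\leq\mu<|Y| \quad\text{and}\quad \cof(\mu,\sigma)\leq\mu.
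$$
Let $\Upsilon$ be a sufficiently large regular cardinal.
Let $M$ be the union of an increasing chain $(M_\xi:\xi<\sigma^+)$ of elementary submodels of $\mathcal{H}(\Upsilon)$ of size $\mu$, where $M_\xi\in M_{\xi+1}$ and $\mu+1\subseteq M_0$.
We put into $M_0$ the set $Y$, together with any finitely many parameters that we need.
Every element of $M$ of size at most $\mu$ is a subset of $M$.
In addition:
\begin{enumerate}
\item [$(\ast)$] Every $b\in[M]^{\leq\sigma}$ is included in an element of $M$ of size at most $\sigma$.
\end{enumerate}
Indeed, $b\subseteq M_\xi$ for some $\xi$.
Some cofinal subfamily of $[M_\xi]^{\leq\sigma}$ of size at most $\mu$ belongs to $M$, and hence is a subset of $M$.

\begin{definition}
\label{defpred} Predictors. \newline
Let $Y,\sigma,\eta,\mu$ and $M$ be as above.
\begin{enumerate}
\item [$(\aleph)$] A predictor is a function $F\in M$ from ${}^{<\eta}Y$ into the closed subsets of $Y$.
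\item [$(\beth)$] We fix $\bar{x}=(x_\delta:\delta<\eta)\in{}^\eta Y$ such that for every predictor $F$ and every $\delta<\eta$, if $x_\delta\in F(\bar{x}\rest\delta)$ then $|F(\bar{x}\rest\delta)|>\mu$. We abbreviate $F(\bar{x}\rest\delta)$ by $F\langle\delta\rangle$.
\item [$(\gimel)$] Let $\err(F)=\{\delta<\eta:x_\delta\notin F\langle\delta\rangle\}$. A predictor $F$ is good iff $|\err(F)|\leq\sigma$.
\item [$(\daleth)$] $F'$ refines $F$ iff $F'\langle\delta\rangle\subseteq F\langle\delta\rangle$ for every $\delta<\eta$.
\end{enumerate}
\end{definition}

The sequence $\bar{x}$ is chosen by induction.
At each stage one has to avoid at most $\mu$ sets of size at most $\mu$, and $|Y|>\mu$.
The predictor with constant value $Y$ is good.

The model $M$ need not be closed under countable sequences, so the intersection of infinitely many predictors need not be a predictor.
The next lemma overcomes this.
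The counting of first mistakes in its proof is akin to the guessing strategy of Hardin and Taylor \cite{HT}.

\begin{lemma}
\label{lemrefine} Any family $\mathcal{F}$ of at most $\sigma$ good predictors has a common refinement which is a good predictor.
\end{lemma}

\startproof
By $(\ast)$ there are $\mathcal{K},a\in M$ of size at most $\sigma$ such that $\mathcal{F}\subseteq\mathcal{K}$ and $\err(F)\subseteq a\subseteq\eta$ for all $F\in\mathcal{F}$.
Shrinking $\mathcal{K}$ inside $M$, we may assume that it consists of predictors.

Given $\delta<\eta$ and $\bar{y}\in{}^\delta Y$, say that $G\in\mathcal{K}$ \emph{survives} $\bar{y}$ if $y_\gamma\in G(\bar{y}\rest\gamma)$ for every $\gamma\in\delta-a$.
Let $F^*(\bar{y})$ be the intersection of the sets $G(\bar{y})$ over all $G\in\mathcal{K}$ which survive $\bar{y}$, or $Y$ if there is no such $G$.
This set is closed, and $F^*$ is definable from $\mathcal{K},a,Y,\eta$.
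So $F^*$ is a predictor.
Each $F\in\mathcal{F}$ survives every proper initial segment of $\bar{x}$, and hence $F^*$ refines $F$.

Suppose that $\delta\in\err(F^*)-a$.
Then some $G\in\mathcal{K}$ survives $\bar{x}\rest\delta$ although $x_\delta\notin G\langle\delta\rangle$.
In other words, $\delta=\min(\err(G)-a)$.
Each $G$ accounts for at most one such $\delta$, so $|\err(F^*)|\leq|a|+|\mathcal{K}|\leq\sigma$.
\qedref{lemrefine}

A small base of an ultrafilter allows us to improve any good predictor on a set in the ultrafilter.
Repeating this, we obtain regularity.

\begin{claim}
\label{clmreg} Assume that:
\begin{enumerate}
\item [$(\aleph)$] $\kappa\leq\sigma<\lambda$, where $\kappa$ is regular.
\item [$(\beth)$] $\mathscr{U}$ is a uniform ultrafilter over $\lambda$.
\item [$(\gimel)$] $\Ch(\mathscr{U})\leq\mu<2^\kappa$ and $\cof(\mu,\sigma)\leq\mu$.
\end{enumerate}
Then $\mathscr{U}$ is $(\kappa,\sigma)$-regular.
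\end{claim}

\startproof
Since $\lambda<\Ch(\mathscr{U})\leq\mu$, we can use Definition \ref{defpred} with $Y={}^\kappa 2$ and $\eta=\lambda$.
We put into $M$ a base $\mathcal{B}$ of size at most $\mu$, so $\mathcal{B}\subseteq M$.
For $K\subseteq Y$ with at least two elements, let $\Delta(K)<\kappa$ be the first coordinate at which two members of $K$ differ.
Shrinking $K$ cannot decrease $\Delta(K)$.

Let $F$ be a good predictor.
If $\delta\notin\err(F)$ then $|F\langle\delta\rangle|>\mu$, so $\Delta(F\langle\delta\rangle)$ is defined.
As $\mathscr{U}$ is a uniform ultrafilter, there are $i<2$ and $B_F\in\mathcal{B}$ such that $B_F\cap\err(F)=\varnothing$ and
$$
\delta\in B_F\ \Rightarrow\ x_\delta(\Delta(F\langle\delta\rangle))=i.
$$
If the length of $\bar{y}$ is in $B_F$ and $|F(\bar{y})|\geq 2$, let $F'(\bar{y})=\{z\in F(\bar{y}):z(\Delta(F(\bar{y})))=i\}$.
Otherwise let $F'(\bar{y})=F(\bar{y})$.
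Then $F'$ is a predictor which refines $F$, and $\err(F')=\err(F)$.
For $\delta\in B_F$ we have $\Delta(F'\langle\delta\rangle)>\Delta(F\langle\delta\rangle)$.

By Lemma \ref{lemrefine} we can choose good predictors $F_\varepsilon$ for $\varepsilon\leq\sigma$ so that $F_\varepsilon$ refines $F'_\zeta$ whenever $\zeta<\varepsilon$.
Let $E=\bigcup_{\varepsilon\leq\sigma}\err(F_\varepsilon)$, so $|E|\leq\sigma<\lambda$.
For $\varepsilon<\sigma$ let $R_\varepsilon=B_{F_\varepsilon}-E\in\mathscr{U}$.

Fix $\delta\in\lambda-E$.
On the set $\{\varepsilon<\sigma:\delta\in R_\varepsilon\}$ the map $\varepsilon\mapsto\Delta(F_\varepsilon\langle\delta\rangle)$ is strictly increasing, and its values are below $\Delta(F_\sigma\langle\delta\rangle)<\kappa$.
So this set has size less than $\kappa$, as required.
\qedref{clmreg}

A small dominating family allows us to improve a good predictor at all of its correct places simultaneously.
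The comparison of dominating families of this kind with power sets goes back to Jech and Prikry \cite{JP}.

\begin{claim}
\label{clmthin} Let $\theta\leq\kappa$ be regular, and assume that $\mathfrak{d}(\kappa^{++},\theta)\leq\mu$ and $\cof(\mu,\kappa)\leq\mu$. \newline
Then every thin $Y\subseteq{}^\kappa 2$ has size at most $\mu$.
\end{claim}

\startproof
Suppose that $Y$ is thin and $|Y|>\mu$.
A set $K\subseteq Y$ has at most $\kappa$ isolated points.
So if $|K|>\kappa$ then some $y\in K$ is not isolated in $K$.
For unboundedly many $\xi<\kappa$ there is then $z\in K$ which first differs from $y$ at $\xi$, and the corresponding sequences $z\rest(\xi+1)$ are pairwise incomparable.
Hence we can assign to each such $K$ a sequence $(O^K_i:i<\theta)$ of pairwise disjoint open sets, all of which meet $K$.

Note that $\kappa^{++}<\mathfrak{d}(\kappa^{++},\theta)\leq\mu$.
We use Definition \ref{defpred} with $\sigma=\kappa$ and $\eta=\kappa^{++}$.
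We put into $M$ the above assignment and a cofinal family $\mathcal{D}\subseteq{}^\eta\theta$ of size at most $\mu$.

Let $F$ be a good predictor.
Define $g\in{}^\eta\theta$ by letting $g(\delta)=i$ if $\delta\notin\err(F)$ and $x_\delta\in O_i^{F\langle\delta\rangle}$, and $g(\delta)=0$ in all other cases.
Choose $f\in\mathcal{D}$ with $g\leq f$.
For $\bar{y}\in{}^\delta Y$ let
$$
F'(\bar{y})=F(\bar{y})-O^{F(\bar{y})}_{f(\delta)+1}
$$
if $|F(\bar{y})|>\kappa$, and let $F'(\bar{y})=F(\bar{y})$ otherwise.
Since $f\in M$, this is a predictor, and it refines $F$.
Since $g\leq f$, we have $\err(F')=\err(F)$.
If $\delta\notin\err(F)$ then $|F\langle\delta\rangle|>\mu$, and so $F'\langle\delta\rangle\subsetneq F\langle\delta\rangle$.

By Lemma \ref{lemrefine}, choose good predictors $F_\varepsilon$ for $\varepsilon<\kappa^+$ so that $F_\varepsilon$ refines $F'_\zeta$ whenever $\zeta<\varepsilon$.
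Pick $\delta<\kappa^{++}$ outside $\bigcup_{\varepsilon<\kappa^+}\err(F_\varepsilon)$.
Then $(F_\varepsilon\langle\delta\rangle:\varepsilon<\kappa^+)$ is a strictly decreasing sequence of closed sets.
For each $\varepsilon$ some basic open set meets $F_\varepsilon\langle\delta\rangle$ and misses $F_{\varepsilon+1}\langle\delta\rangle$.
These $\kappa^+$ basic open sets are distinct, so $Y$ is not thin, a contradiction.
\qedref{clmthin}

The three parts can now be put together.

\begin{theorem}
\label{thmcover} The covering bound. \newline
Assume that $\mathfrak{u}_\lambda\leq\mu$ and that $\cof(\mu,\sigma)\leq\mu$ for every infinite $\sigma<\lambda$.
\begin{enumerate}
\item [$(a)$] If $\kappa$ is infinite and $\kappa^{+3}<\lambda$ then $2^\kappa\leq\mu$.
\item [$(b)$] If $\lambda$ is singular then $\mathfrak{d}_\lambda\leq 2^\lambda\leq\mu$.
\end{enumerate}
\end{theorem}

\startproof
Let $\mathscr{U}$ be a uniform ultrafilter over $\lambda$ with $\Ch(\mathscr{U})\leq\mu$, and let $\kappa$ be the first cardinal with $2^\kappa>\mu$.

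If $(a)$ fails then $\kappa^{+3}<\lambda$.
By Lemma \ref{lemthin}, $\kappa$ is regular and some thin subset of ${}^\kappa 2$ has size greater than $\mu$.
By Claim \ref{clmreg}, $\mathscr{U}$ is $(\kappa,\kappa^{+3})$-regular.
By Theorem \ref{thmdom}, $\mathfrak{d}(\kappa^{++},\kappa)\leq\mu$.
This contradicts Claim \ref{clmthin} with $\theta=\kappa$.

If $\lambda$ is singular then $(a)$ gives $\kappa\geq\lambda$, and Lemma \ref{lemthin} rules out $\kappa=\lambda$.
This proves $(b)$.
\qedref{thmcover}

\begin{corollary}
\label{corgap} Assume $\Cov$, and let $\lambda$ be a singular cardinal with $\mathfrak{u}_\lambda<2^\lambda$. \newline
Then $2^\lambda=\mathfrak{u}_\lambda^+$ and $\omega<\cf(\mathfrak{u}_\lambda)<\lambda$.
\end{corollary}

\startproof
By $\Cov$, Theorem \ref{thmcover} applies to every $\mu\geq\mathfrak{u}_\lambda$ of cofinality at least $\lambda$.
Taking $\mu=\mathfrak{u}_\lambda^+$ we get the first statement.
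The theorem cannot apply to $\mu=\mathfrak{u}_\lambda$, so $\cf(\mathfrak{u}_\lambda)<\lambda$.
The inequality $\cf(\mathfrak{u}_\lambda)>\omega$ was recalled in the introduction.
\qedref{corgap}

In particular, if $\lambda$ is singular and $\mathfrak{u}_\lambda\leq\kappa_0<\mathfrak{d}_\lambda$ for some regular $\kappa_0$, then Shelah's strong hypothesis fails.
Our proofs use the ultrafilter in an essential way, and we do not know the answer to the following:

\begin{question}
\label{qreap} Does $\Cov$ imply $\mathfrak{d}_\lambda\leq\mathfrak{r}_\lambda^+$ for every singular $\lambda$?
\end{question}

\section{Without measurable cardinals}

Corollary \ref{corgap} leaves room for a gap of one cardinal.
In this section we show that a regular ultrafilter cannot realize this gap, and we derive the lower bound on the consistency strength.
The even and odd sets at the end of the next proof are borrowed from the proof of $\cf(\mathfrak{u}_\lambda)>\omega$ in \cite{dear}.

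\begin{theorem}
\label{thmregular} Assume $\Cov$. Let $\mathscr{U}$ be a regular ultrafilter over a singular cardinal $\lambda$. \newline
Then $\Ch(\mathscr{U})=2^\lambda$.
\end{theorem}

\startproof
Let $\chi=\Ch(\mathscr{U})$ and $\theta=\cf(\lambda)$.
We first show that for every infinite $\kappa<\lambda$,
\begin{equation}
\label{eqlocal}
2^\kappa\leq\mathfrak{d}(\kappa^{++},\omega)\leq\chi.
\end{equation}
The second inequality is given by Theorem \ref{thmdom}.
For the first one let $\mu=\mathfrak{d}(\kappa^{++},\omega)$.
As $\cf(\mu)>\kappa$, $\Cov$ gives $\cof(\mu,\sigma)\leq\mu$ for all infinite $\sigma\leq\kappa$.
Suppose that $2^\kappa>\mu$, and let $\rho\leq\kappa$ be the first cardinal with $2^\rho>\mu$.
By Lemma \ref{lemthin}, $\rho$ is regular and ${}^\rho 2$ has a thin subset of size greater than $\mu$.
Since $\mathfrak{d}(\rho^{++},\omega)\leq\mu$, this contradicts Claim \ref{clmthin}.

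Assume now that $\chi<2^\lambda$, and let $\nu=2^{<\lambda}$.
By (\ref{eqlocal}) we have $\nu\leq\chi$, so $\lambda$ is the first cardinal whose power exceeds $\nu$.
Since $\lambda$ is singular, Lemma \ref{lemthin} and $\Cov$ show that $\cf(\nu)\leq\theta$.
Applied to $\nu^+$, they show that $2^\lambda\leq\nu^+$.
Hence $\chi=\nu$.
By K\"onig's theorem $2^\kappa<\chi$ for all $\kappa<\lambda$, and therefore $\cf(\chi)=\theta$.
By (\ref{eqlocal}), $\chi=\sup_{\sigma<\lambda}\mathfrak{d}(\sigma,\omega)$.

We can thus write a base of $\mathscr{U}$ as an increasing union $\bigcup_{i<\theta}\mathcal{B}_i$, and choose an increasing sequence of cardinals $(\sigma_i:i<\theta)$ between $\theta$ and $\lambda$, so that $|\mathcal{B}_i|<\mathfrak{d}(\sigma_i,\omega)$.
Our aim is to find pairwise disjoint sets $D_i$ such that $D_i$ meets every member of $\mathcal{B}_i$.

Let $Z_i=\{i\}\times\sigma_i^+\times\sigma_i$ and $Z=\bigcup_{i<\theta}Z_i$.
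By regularity there are sets $R_z\in\mathscr{U}$ for $z\in Z$ such that $w_t=\{z:t\in R_z\}$ is finite for each $t\in\lambda$.
For $k<\theta$ put
$$
s^k_t=\{(j,\xi):j<k\text{ and }(j,\alpha,\xi)\in w_t\text{ for some }\alpha\}.
$$
For each $B$ in the base and each $z\in Z$ pick $t(B,z)\in B\cap R_z$.
If $B\in\mathcal{B}_k$, define $p_{B,k}$ on $Z_k$ by $p_{B,k}(z)=s^k_{t(B,z)}$.
Its values are finite subsets of $\theta\times\sigma_k$, so there are at most $\sigma_k$ of them.
Applying Lemma \ref{lemfiber} on each $Z_k$, we get $c:Z\rightarrow\omega$ which is unbounded on some fiber of each $p_{B,k}$.
Let $\varphi(t)=\sup c[w_t]<\omega$.

We choose $g_i:\sigma_i\rightarrow\omega$ by induction on $i<\theta$.
Given $g_j$ for all $j<i$, let
$$
X_i=\{t:\varphi(t)\leq g_j(\xi)\text{ for some }(j,\xi)\in s^i_t\}.
$$
We claim that $X_i\notin\mathscr{U}$.
Otherwise $B\subseteq X_i$ for some $k\geq i$ and some $B\in\mathcal{B}_k$.
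Then every $z\in Z_k$ satisfies
$$
c(z)\leq\varphi(t(B,z))\leq\max\{g_j(\xi):(j,\xi)\in p_{B,k}(z),\ j<i\},
$$
so $c$ is bounded on all the fibers of $p_{B,k}$, a contradiction.

Consequently, for $B\in\mathcal{B}_i$ and $\xi<\sigma_i$ we can pick $t_{B,\xi}\in(B\cap R_{(i,0,\xi)})-X_i$.
Since $|\mathcal{B}_i|<\mathfrak{d}(\sigma_i,\omega)$, we can choose $g_i$ so that for each $B\in\mathcal{B}_i$ there is $\xi$ with $g_i(\xi)>\varphi(t_{B,\xi})$.
For such $\xi$ we have $t_{B,\xi}\in X_{i+1}-X_i$.
This completes the induction.

The sets $X_i$ increase with $i$, so the sets $D_i=X_{i+1}-X_i$ are as desired.
Let $D$ be the union of the $D_i$ over the even ordinals $i<\theta$.
Each member of the base belongs to $\mathcal{B}_i$ for all large $i$, so it meets both $D$ and $\lambda-D$.
This is impossible for a base of an ultrafilter.
\qedref{thmregular}

Both assumptions of this theorem are supplied by core model theory.
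We quote what we need from Dodd and Jensen \cite{DJ1,DJ2} and from Donder \cite{Do}, respectively.

\begin{theorem}
\label{thmcore} Assume that no inner model has a measurable cardinal.
\begin{enumerate}
\item [$(a)$] The core model $K$ satisfies GCH, and every uncountable set of ordinals is included in a set of the same cardinality which belongs to $K$.
\item [$(b)$] Every uniform ultrafilter over a singular cardinal is regular.
\end{enumerate}
\end{theorem}
\qedref{thmcore}

\begin{theorem}
\label{thmlower} Assume that no inner model has a measurable cardinal. \newline
Then $\mathfrak{d}_\lambda\leq\mathfrak{u}_\lambda=2^\lambda$ for every singular cardinal $\lambda$.
\end{theorem}

\startproof
By Theorem \ref{thmregular} and Theorem \ref{thmcore}$(b)$, it suffices to verify $\Cov$.
At most $\mu^+$ subsets of $\mu$ belong to $K$, so Theorem \ref{thmcore}$(a)$ gives $\cof(\mu,\sigma)\leq\mu^+$ for uncountable $\sigma$.
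For $\sigma=\omega<\mu$, take a cofinal family in $[\mu]^{\leq\aleph_1}$ of size at most $\mu^+$, and write each member as a non-decreasing union of $\omega_1$ countable sets.
These countable sets are cofinal in $[\mu]^{\leq\aleph_0}$.
\qedref{thmlower}

\section{At $\aleph_\omega$}

In this section we construct models which match the above bounds.
We shall increase $\mathfrak{d}_\lambda$ by means of functions with a small domain.
The following is a variant of the reduction in \cite{dear} from ${}^\lambda\lambda$ to ${}^\lambda\cf(\lambda)$.

\begin{lemma}
\label{lemd} If $\theta=\cf(\lambda)\leq\sigma<\lambda$ then $\mathfrak{d}(\sigma,\theta)\leq\mathfrak{d}_\lambda$.
\end{lemma}

\startproof
Let $(\lambda_i:i<\theta)$ be an increasing sequence of cardinals above $\theta$ with limit $\lambda$.
Partition $\lambda$ into sets $(E_\xi:\xi<\sigma)$ of size $\lambda$.
For $f\in{}^\lambda\lambda$, $j<\theta$ and $\xi<\sigma$, let $f^j(\xi)$ be the first $i<\theta$ such that $|\{\alpha\in E_\xi:f(\alpha)\leq\lambda_i\}|>\lambda_j$.
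There is such an $i$ because $\theta\cdot\lambda_j<\lambda$.

Given $g\in{}^\sigma\theta$, let $\hat{g}\in{}^\lambda\lambda$ take the value $\lambda_{g(\xi)}$ on $E_\xi$.
Suppose that $\hat{g}(\alpha)\leq f(\alpha)$ with at most $\lambda_j$ exceptions.
Then each $E_\xi$ has a member $\alpha$ with $\lambda_{g(\xi)}\leq f(\alpha)\leq\lambda_{f^j(\xi)}$, so $g\leq f^j$.
Hence, if $\mathcal{D}$ witnesses $\mathfrak{d}_\lambda$ then $\{f^j:f\in\mathcal{D},j<\theta\}$ is cofinal in ${}^\sigma\theta$.
\qedref{lemd}

For a regular $\sigma$, an ultrafilter over $\lambda$ is \emph{$\sigma$-indecomposable} when every function from $\lambda$ into $\sigma$ is bounded on some member of the ultrafilter.
The upper bound on $\mathfrak{u}_\lambda$ in the next theorem is due to Raghavan and Shelah \cite{RS}, and we follow the proof in \cite{Us}.
We add the computation of $\mathfrak{r}_\lambda$ and $\mathfrak{d}_\lambda$.

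\begin{theorem}
\label{thmcohen} Assume that:
\begin{enumerate}
\item [$(\aleph)$] $\theta=\cf(\lambda)<\sigma=\cf(\sigma)<\lambda$ and $\theta^{<\theta}=\theta$.
\item [$(\beth)$] $\mu>\lambda$ is a strong limit cardinal of cofinality $\sigma$, and $\tau=2^\mu$.
\end{enumerate}
After adding $\mu$ Cohen subsets of $\theta$, cofinalities are preserved and:
\begin{enumerate}
\item [$(a)$] $\mathfrak{r}_\lambda=\mu$ and $\mathfrak{d}_\lambda=2^\lambda=\tau$.
\item [$(b)$] $\mathfrak{u}_\lambda=\mu$, provided that the ground model has a uniform $\sigma$-indecomposable ultrafilter over $\lambda$.
\end{enumerate}
\end{theorem}

\startproof
Let $(\mu_i:i<\sigma)$ be increasing and cofinal in $\mu$.
Put $J=\{(i,a):i<\sigma,a\subseteq\mu_i\}$ and $J_i=\{(j,a)\in J:j<i\}$, so $|J_i|<\mu=|J|$.
We force with the partial functions from $J$ into $\theta$ of size less than $\theta$.
This forcing is $\theta$-closed, $\theta^+$-cc and of size $\mu$.
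So it preserves cofinalities and forces $2^\lambda\leq\tau$.
Let $G:J\rightarrow\theta$ be the generic function, and let
$$
\mathcal{R}=\bigcup_{i<\sigma}\big([\lambda]^\lambda\cap V[G\rest J_i]\big).
$$
Since $\mu$ is a strong limit cardinal in $V$, a count of names gives $|\mathcal{R}|\leq\mu$.

Let $X\subseteq\lambda$ be in $V[G]$, and fix a name for it.
In $V$, choose for each $\alpha<\lambda$ a maximal antichain deciding whether $\alpha\in X$.
It mentions at most $\theta$ coordinates, so all of them lie in $J_{e(\alpha)}$ for some $e(\alpha)<\sigma$.
The sets $A_i=\{\alpha:e(\alpha)\leq i\}$ are in $V$, and both $A_i\cap X$ and $A_i-X$ are in $V[G\rest J_i]$.

For every cardinal $\rho\in[\sigma,\lambda)$ some $A_i$ has size greater than $\rho$.
As $\cf(\lambda)<\sigma$, some $A_i$ has size $\lambda$.
Then $A_i\cap X$ or $A_i-X$ is a member of $\mathcal{R}$ which is not split by $X$.
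This shows that $\mathfrak{r}_\lambda\leq\mu$.

If $\mathscr{U}_0\in V$ is as in $(b)$, extend it in $V[G]$ to a uniform ultrafilter $\mathscr{U}$.
For $X\in\mathscr{U}$, one of the above sets $A_i$ is in $\mathscr{U}_0$, and then $A_i\cap X\in\mathscr{U}\cap\mathcal{R}$.
So $\mathscr{U}\cap\mathcal{R}$ is a base, and $\mathfrak{u}_\lambda\leq\mu$.

Any family of fewer than $\mu$ members of $[\lambda]^\lambda$ lies in $V[G\rest S]$ for some $S\in V$ with $|S|<\mu$.
Choose in $V$ distinct coordinates $j_\alpha\in J-S$ for $\alpha<\lambda$, and let $X=\{\alpha:G(j_\alpha)=0\}$.
By genericity, every subset of $\lambda$ of size $\theta$ in $V[G\rest S]$ meets both $X$ and its complement.
Each member of the family is a disjoint union of $\lambda$ such sets, so it is split by $X$.
Hence $\mu\leq\mathfrak{r}_\lambda\leq\mathfrak{u}_\lambda$.

It remains to show that $\mathfrak{d}_\lambda\geq\tau$.
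For $b\subseteq\mu$ in $V$, define $g_b\in{}^\sigma\theta$ by $g_b(i)=G(i,b\cap\mu_i)$.
Any $f\in{}^\sigma\theta$ lies in $V[G\rest S]$ for some $S\in V$ with $|S|\leq\sigma$.
If $(i,b\cap\mu_i)\notin S$ for unboundedly many $i$, then $g_b\nleq f$ by genericity.
Otherwise $b$ is determined by $S\cap\{(i,b\cap\mu_i):i<\sigma\}$, which is a subset of $S$ in $V$.
So $g_b\leq f$ holds for at most $(2^\sigma)^V<\mu$ of the $\tau$ sets $b$.
Therefore $\mathfrak{d}(\sigma,\theta)\geq\tau$, and Lemma \ref{lemd} finishes the proof.
\qedref{thmcohen}

Prikry \cite{Pr} showed that a measurable cardinal carries indecomposable ultrafilters after his forcing.
Ben-David and Magidor \cite{BM} obtained such an ultrafilter over $\aleph_{\omega+1}$ from supercompactness.
To the best of our knowledge, the corresponding result for $\aleph_\omega$ from one measurable is due to Woodin and is unpublished, so we include a proof.
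The filter $\mathcal{G}$ below plays the role of the sullam of \cite{GGS}.

\begin{theorem}
\label{thmindec} Let $\lambda$ be measurable. There is a generic extension with the same $\omega_1$ in which:
\begin{enumerate}
\item [$(a)$] $\lambda=\aleph_\omega$.
\item [$(b)$] Some uniform ultrafilter over $\lambda$ is $\aleph_n$-indecomposable for all $0<n<\omega$.
\end{enumerate}
It is obtained by three successive forcing notions of size at most $2^\lambda$, and it satisfies GCH if the ground model does.
\end{theorem}

\startproof
Let $\mathscr{W}$ be a normal ultrafilter over $\lambda$.

\medskip\noindent\emph{Step 1}: Prikry forcing.

Add a Prikry sequence $\lambda_1<\lambda_2<\cdots$ of inaccessible cardinals for $\mathscr{W}$.
This does not change $V_\lambda$.
Let $\lambda_0=\omega$, let $I_n$ be the open interval $(\lambda_n,\lambda_{n+1})$, and let $I=\bigcup_nI_n$.
Every $A\in\mathscr{W}$ is unbounded in $\lambda_n$ for all large $n$, since the set of limit points of $A$ is in $\mathscr{W}$.
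We claim that the extension satisfies:
\begin{enumerate}
\item [$(\alpha)$] If $h(\alpha)\in V_\alpha$ for every $\alpha\in I$, then there is $A\in\mathscr{W}$ such that $h$ is constant on each $A\cap I_n$.
\end{enumerate}
Extend $h$ by the value $\varnothing$, and let $\dot{h}$ be a name for it such that $\dot{h}(\alpha)\in V_\alpha$ is forced for all $0<\alpha<\lambda$.
For each stem $s\subseteq\alpha$, the Prikry property and $\lambda$-completeness give $A_{s,\alpha}\in\mathscr{W}$ such that $(s,A_{s,\alpha})$ forces a value $h_s(\alpha)\in V_\alpha$ for $\dot{h}(\alpha)$.
By normality, $h_s$ is constant on some $A_s\in\mathscr{W}$.
By diagonal intersection there is $A\in\mathscr{W}$ such that each $\beta\in A$ belongs to $A_s$ for all $s\subseteq\beta$, and to $A_{s,\alpha}$ for all $s\subseteq\alpha<\beta$.

Choose $m$ so that $\lambda_n\in A$ for all $n>m$.
Let $n\geq m$, $\alpha\in A\cap I_n$ and $s=\{\lambda_1,\ldots,\lambda_n\}$.
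The rest of the Prikry sequence lies in $A_{s,\alpha}$, so $(s,A_{s,\alpha})$ is in the generic filter.
Hence $h(\alpha)=h_s(\alpha)$, and this value depends only on $n$.
Thus $A-\lambda_m$ witnesses $(\alpha)$.

\medskip\noindent\emph{Step 2}: A guiding filter.

Let $\mathbb{P}_n={\rm Col}(\lambda_n^+,<\lambda_{n+1})$.
Its conditions are the partial functions $p$ on $\lambda_{n+1}\times\lambda_n^+$ of size at most $\lambda_n$ with $p(\beta,\xi)<\beta$.
The support of $p$ is the set of those $\beta$ which occur as first coordinates in its domain.
For $\alpha\in I_n$ let $\mathbb{Q}_\alpha$ consist of the conditions in $\mathbb{P}_n$ whose support is disjoint from $\alpha$.
Let $\mathbb{Q}=\prod_{\alpha\in I}\mathbb{Q}_\alpha$, where $q'$ extends $q$ iff $q(\alpha)\subseteq q'(\alpha)$ for all sufficiently large $\alpha$.

Any extension of $q$ is equivalent to one which includes $q$ at every coordinate, and $\mathbb{Q}_\alpha$ is $\lambda_n^+$-closed for $\alpha>\lambda_n$.
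So we can meet $\lambda_n$ dense open sets one after another, taking unions in the coordinates above $\lambda_n$ at limit stages.
Hence $\mathbb{Q}$ adds no sequences of ground model elements of length less than $\lambda$.
As $\lambda$ is singular, it adds none of length $\lambda$.

Force with $\mathbb{Q}$, and let $\mathcal{G}$ be the generic filter.
Then $(\alpha)$ remains true, and by genericity we also have:
\begin{enumerate}
\item [$(\beta)$] If $D_\alpha$ is dense in $\mathbb{Q}_\alpha$ for every $\alpha\in I$, then some $q\in\mathcal{G}$ satisfies $q(\alpha)\in D_\alpha$ for every $\alpha\in I$.
\end{enumerate}

\medskip\noindent\emph{Step 3}: The collapse.

Force with the full product $\mathbb{P}=\prod_{n<\omega}\mathbb{P}_n$, and let $H_n\subseteq\mathbb{P}_n$ be the generic filters.
The forcing $\mathbb{P}$ is $\aleph_1$-closed.
It factors as $\mathbb{P}_{\leq n}\times\mathbb{P}_{>n}$, where the first factor is $\lambda_{n+1}$-cc of size $\lambda_{n+1}$ and the second is $\lambda_{n+1}^+$-closed.
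By the usual analysis of such products, the infinite cardinals below $\lambda$ are now the $\lambda_n$ and the $\lambda_n^+$, and $\lambda=\aleph_\omega$ is a strong limit cardinal.
If we started with GCH then $2^\lambda=\lambda^{\aleph_0}=\lambda^+$, and the other instances of GCH follow by counting names.

For $q\in\mathcal{G}$ let
$$
X_q=\bigcup_{n<\omega}\{\alpha\in I_n:q(\alpha)\in H_n\}.
$$
If $q'$ extends $q$ then $X_{q'}-X_q$ is bounded in $\lambda$.
A condition in $\mathbb{P}_n$ is compatible with $q(\alpha)$ for every $\alpha\in I_n$ above its support.
So if $A\in\mathscr{W}$ is unbounded in $\lambda_{n+1}$ then so is $A\cap X_q$, by genericity.
It follows that every finite intersection of members of $\mathscr{W}\cup\{X_q:q\in\mathcal{G}\}$ has size $\lambda$.
Let $\mathscr{U}$ be a uniform ultrafilter which includes this family.

\medskip\noindent\emph{Step 4}: Indecomposability.

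Work in the model of Step 2.
Let $\gamma<\lambda$, let $\dot{f}$ be a $\mathbb{P}$-name for a function from $\lambda$ into $\gamma$, and let $p\in\mathbb{P}$.
It suffices to find $A\in\mathscr{W}$, $q\in\mathcal{G}$ and an extension of $p$ which forces that $\dot{f}[A\cap X_q]$ is countable.

We use a standard fact about products.
Suppose that $|\mathbb{R}|\leq\rho$, that $\mathbb{S}$ is $\rho^+$-closed, and that we are given at most $\rho$ many $\mathbb{R}\times\mathbb{S}$-names for ordinals below $\gamma$.
Then any $s\in\mathbb{S}$ has an extension $s'$ such that, for each name, $(r,s')$ decides it for densely many $r\in\mathbb{R}$.
One finds $s'$ by treating the pairs of a name and a condition in $\mathbb{R}$ one at a time.
Thus $s'$ reduces each name to an $\mathbb{R}$-name, which we view as a function from a maximal antichain of $\mathbb{R}$ into $\gamma$.

Apply this fact to $\mathbb{P}_{\leq n}\times\mathbb{P}_{>n}$ for $n=0,1,\ldots$ in turn.
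Each coordinate of $p$ is extended finitely many times.
So we may assume that for every $n$ and every $\alpha\in I_n$, the condition $p$ forces $\dot{f}(\alpha)$ to equal a $\mathbb{P}_{\leq n}$-name $\dot{f}_\alpha$.

Call $\alpha\in I_n$ \emph{suitable} if it is inaccessible, $\alpha>\gamma$, and the support of $p(n)$ is included in $\alpha$.
For such $\alpha$, let $D_\alpha$ be the set of $e\in\mathbb{Q}_\alpha$ for which there is a pair $(r,\dot{v})$ as follows:
\begin{itemize}
\item $p(n)\subseteq r\in\mathbb{P}_n$, and the support of $r$ is included in $\alpha$.
\item $r\cup e$ reduces $\dot{f}_\alpha$ to the $\mathbb{P}_{<n}$-name $\dot{v}$.
\end{itemize}
The set $D_\alpha$ is dense.
Indeed, given $e_0\in\mathbb{Q}_\alpha$, apply the fact to $\mathbb{P}_{<n}\times\mathbb{P}_n$ and to $s=p(n)\cup e_0$, and cut the resulting condition at $\alpha$.
For the other $\alpha\in I$ let $D_\alpha=\mathbb{Q}_\alpha$.

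Let $q\in\mathcal{G}$ be given by $(\beta)$.
For suitable $\alpha$ let $h(\alpha)$ be a pair which witnesses $q(\alpha)\in D_\alpha$, and note that $h(\alpha)\in V_\alpha$.
For the other $\alpha$ let $h(\alpha)=\varnothing$.
Let $A$ be given by $(\alpha)$.
We may shrink $A$ so that it consists of inaccessible cardinals above $\gamma$, and each $A\cap I_n$ is empty or unbounded in $\lambda_{n+1}$.
If $A\cap I_n\neq\varnothing$ then it has a suitable member, so the constant value of $h$ on it is a pair $(r_n,\dot{v}_n)$.
Replace $p(n)$ by $r_n$ for all such $n$.
The resulting condition forces $\dot{f}(\alpha)=\dot{v}_n$ for every $\alpha\in A\cap X_q\cap I_n$, so it forces that $\dot{f}[A\cap X_q]$ is countable.
\qedref{thmindec}

Combining the last two theorems, we transfer the gap between $\mu$ and $2^\mu$ to the characteristics of $\aleph_\omega$.

\begin{theorem}
\label{thmupper} Let $\mu$ be a strong limit cardinal of cofinality $\omega_1$ above a measurable cardinal, and let $\tau=2^\mu$. \newline
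Then in some generic extension which preserves the cardinals from $\mu$ onward,
$$
\mathfrak{r}_{\aleph_\omega}=\mathfrak{u}_{\aleph_\omega}=\mu<\tau=\mathfrak{d}_{\aleph_\omega}=2^{\aleph_\omega}.
$$
\end{theorem}

\startproof
The forcing notions of Theorem \ref{thmindec} have size less than $\mu$ and preserve $\omega_1$.
So in that extension $\mu$ is still a strong limit cardinal of cofinality $\omega_1$, and $2^\mu=\tau$.
Now apply Theorem \ref{thmcohen} with $\lambda=\aleph_\omega$, $\theta=\omega$ and $\sigma=\omega_1$.
\qedref{thmupper}

Under the hypothesis of \cite{dear} the gap here can be arbitrarily large.
Start with a supercompact $\mu$, and increase $2^\mu$ as much as desired while keeping $\mu$ supercompact, by \cite{La}.
Then change the cofinality of $\mu$ to $\omega_1$ by Magidor forcing \cite{Ma}, with the generic sequence starting above some measurable cardinal, and apply Theorem \ref{thmupper}.
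In contrast, if $\aleph_\omega$ is a strong limit cardinal then $\mathfrak{d}_{\aleph_\omega}<\aleph_{\omega_4}$ by Shelah's bound on $2^{\aleph_\omega}$.
We have arrived at the main result.

\begin{theorem}
\label{thmmain} The consistency strength. \newline
The following statements are equiconsistent over ZFC:
\begin{enumerate}
\item [$(a)$] There is a measurable cardinal.
\item [$(b)$] $\mathfrak{u}_{\aleph_\omega}<\mathfrak{d}_{\aleph_\omega}$.
\item [$(c)$] $\mathfrak{u}_\lambda<\mathfrak{d}_\lambda$ for some singular cardinal $\lambda$.
\item [$(d)$] $\mathfrak{u}_\lambda<2^\lambda$ for some singular cardinal $\lambda$.
\end{enumerate}
\end{theorem}

\startproof
There are arbitrarily large strong limit cardinals of cofinality $\omega_1$, so Theorem \ref{thmupper} forces $(b)$ over any model of $(a)$.
Clearly $(b)$ implies $(c)$, and $(c)$ implies $(d)$.
By Theorem \ref{thmlower}, $(d)$ implies that $(a)$ holds in an inner model.
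\qedref{thmmain}

One measurable also realizes at $\aleph_\omega$ every pair of values which Corollary \ref{corgap} permits.

\begin{corollary}
\label{corvalues} Start from GCH and a measurable cardinal, and pass to the model of Theorem \ref{thmindec}. In this model let $\mu>\aleph_\omega$ be any cardinal with $\omega<\cf(\mu)<\aleph_\omega$. \newline
Then adding $\mu$ Cohen reals forces $\Cov$, $\mathfrak{u}_{\aleph_\omega}=\mu$ and $\mathfrak{d}_{\aleph_\omega}=\mu^+$.
\end{corollary}

\startproof
By GCH, $\mu$ is a strong limit cardinal and $2^\mu=\mu^+$.
Apply Theorem \ref{thmcohen} with $\sigma=\cf(\mu)$.
The result is a ccc extension of a model of GCH, so it satisfies $\Cov$.
\qedref{corvalues}

Theorem \ref{thmcohen} applies to every cofinality.
Assume GCH, let $\theta$ be regular, and let $\lambda$ be the limit of an increasing $\theta$-sequence of measurable cardinals above $\theta$.
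The sum of normal ultrafilters over these cardinals, along a uniform ultrafilter over $\theta$, is uniform and $\theta^+$-indecomposable.
So $\mathfrak{u}_\lambda<\mathfrak{d}_\lambda$ can be forced with $\cf(\lambda)=\theta$.
For uncountable $\theta$ this assumption is stronger than our lower bound.

\begin{question}
\label{qunc} What is the exact consistency strength of $\mathfrak{u}_\lambda<\mathfrak{d}_\lambda$ with $\lambda>\cf(\lambda)>\omega$?
\end{question}

We end with the reaping number.
Garti and Shelah \cite{dear} asked whether $\mathfrak{r}_\lambda<\mathfrak{u}_\lambda$ is consistent for a singular $\lambda$, and whether $\mathfrak{r}_\lambda<\mathfrak{d}_\lambda$ implies $\mathfrak{r}_\lambda=\mathfrak{u}_\lambda$ there.
The answers are yes and no, respectively, in every cofinality and with no large cardinals.

\begin{corollary}
\label{correap} Assume $V=L$, and let $\lambda$ be any singular cardinal. \newline
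Then some cofinality preserving generic extension satisfies $\mathfrak{r}_\lambda<\mathfrak{d}_\lambda=\mathfrak{u}_\lambda$.
\end{corollary}

\startproof
Apply Theorem \ref{thmcohen}$(a)$ with $\sigma=\cf(\lambda)^+$ and $\mu=\lambda^{+\sigma}$.
We get $\mathfrak{r}_\lambda=\mu$ and $\mathfrak{d}_\lambda=2^\lambda=\mu^+$.
A set generic extension of $L$ has no inner model with a measurable cardinal, so $\mathfrak{u}_\lambda=2^\lambda$ by Theorem \ref{thmlower}.
\qedref{correap}

\end{document}
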